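\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\cX}{\mathcal{X}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\p}{\partial}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Negative curvature on relative K\"ahler fibrations]{Negative holomorphic (bi)sectional curvature on compact relative K\"ahler fibrations: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Wan proved that the total space of a compact relative K\"ahler fibration carries K\"ahler metrics of negative holomorphic bisectional curvature, provided that the base does and that the relative K\"ahler form makes the relative tangent bundle Griffiths negative. We give a short proof that needs no curvature estimates. One identity at a point shows that the curvature decreases as the base metric is scaled up, and that its limit is negative on every pair of directions. Compactness then finishes the argument. The same identity yields Wan's theorem on negative or positive holomorphic sectional curvature.
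\end{abstract}

\maketitle

\section{Introduction}

Negative curvature places strong restrictions on a compact complex manifold. If the holomorphic sectional curvature is negative, the manifold is Kobayashi hyperbolic, and if the holomorphic bisectional curvature is negative, its cotangent bundle is ample. Fibrations are a natural place to look for such metrics. Throughout, $p:\cX\to\cB$ is a compact holomorphic fibration, meaning a surjective holomorphic submersion of compact complex manifolds. We are concerned with passing curvature conditions from the base and the fibers to $\cX$.

The first case to be understood was that of Kodaira surfaces. They carry K\"ahler metrics of negative holomorphic sectional curvature by Cheung \cite{Che89}, and Hermitian metrics of negative holomorphic bisectional curvature by Tsai \cite{Tsa89}. To and Yeung \cite{TY11} used the Weil--Petersson metric to obtain K\"ahler metrics of negative holomorphic bisectional curvature, and they raised the following question.

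\begin{problem}\label{problem}
Suppose that the base and the fibers of a non-trivial fibration have K\"ahler metrics of negative holomorphic bisectional curvature. Does the total space have one?
\end{problem}

Wan has recently shown that the answer is no in general \cite{Wan26}. He had earlier obtained the following positive result \cite[Theorem 1.2]{Wan24}, and our purpose is to give a short proof of it. The terminology is recalled in Definitions \ref{def:curv} and \ref{def:rel}.

\begin{theorem}[Wan]\label{thm:main}
Let $p:(\cX,\omega_\cX)\to\cB$ be a compact relative K\"ahler fibration, and let $\omega_\cB$ be a K\"ahler metric on $\cB$ of negative holomorphic bisectional curvature. Assume that the Hermitian metric induced by $\omega_\cX$ on $T_{\cX/\cB}$ is Griffiths negative. Then for all sufficiently large $k$,
\[
\Omega_k:=k\,p^*\omega_\cB+\omega_\cX
\]
is a K\"ahler metric on $\cX$ of negative holomorphic bisectional curvature.
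\end{theorem}

The only earlier proof known to us is the original one \cite[Section 3]{Wan24}. It computes the connection and curvature of $\Omega_k$ in a frame of horizontal lifts and estimates each type of component as $k\to\infty$. It then expands the bisectional curvature into sixteen terms, and controls the mixed ones by a discriminant estimate and Young's inequality in five cases.

Here we do not split vectors into horizontal and vertical parts, and we estimate nothing. Normal coordinates on the base show directly that the unnormalized bisectional curvature of $\Omega_k$ on a fixed pair of nonzero vectors is non-increasing in $k$. It tends to $-\infty$ unless one of the vectors is vertical, in which case it tends to the curvature of $T_{\cX/\cB}$. The sets of pairs of unit vectors on which it is negative therefore form an increasing open cover of a compact space, and one of them must be the whole space. The complete proof consists of Lemma \ref{lem:dini}, Proposition \ref{prop:identity} and one paragraph in Section \ref{sec:hbc}.

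\begin{remark}
The ingredients are classical. The metrics $\Omega_k$ are those of \cite{Wan24}. For projective bundles their curvature was computed with normal coordinates on the base by Alvarez, Heier and Zheng \cite{AHZ18}. The monotonicity in $k$ is a form of Wu's inequality for a sum of metrics \cite{Wu73}. Versions for degenerate summands appear in Magn\'usson's work on fibrations \cite{Mag22} and in \cite[Section 1]{Wan26}. The covering argument is the one that proves Dini's theorem. Wang \cite[Section 5]{Wang26} uses a related compactness argument along the zero section of a negative vector bundle, where the curvature is affine in the parameter. Our contribution is the observation that monotonicity reduces Theorem \ref{thm:main} to a pointwise limit, in which the mixed terms need no separate treatment.
\end{remark}

For families of curves, the hypothesis on $T_{\cX/\cB}$ follows from a theorem of Schumacher \cite{Sch12}. We thus recover \cite[Corollary 1.4]{Wan24}, whose existence statement goes back to \cite[Remark 1]{TY11}.

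\begin{corollary}\label{cor:curves}
Let $p:\cX\to\cB$ be an effectively parametrized family of compact Riemann surfaces of genus at least two. If $\cB$ is a compact K\"ahler manifold of negative holomorphic bisectional curvature, then $\cX$ has K\"ahler metrics of negative holomorphic bisectional curvature.
\end{corollary}

For the holomorphic sectional curvature, Hermitian metrics on fibrations were constructed by Cheung \cite{Che89} in the negative case and by Chaturvedi and Heier \cite{CH20} in the positive case. The K\"ahler version is \cite[Theorem 1.6]{Wan24}, and it follows from the same identity.

\begin{theorem}[Wan]\label{thm:hsc}
Let $p:(\cX,\omega_\cX)\to\cB$ be a compact relative K\"ahler fibration, and let $\omega_\cB$ be a K\"ahler metric on $\cB$. If $\omega_\cB$ and the restrictions of $\omega_\cX$ to all fibers have negative (resp.\ positive) holomorphic sectional curvature, then so does $\Omega_k$ for all sufficiently large $k$.
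\end{theorem}

Section \ref{sec:prelim} fixes the curvature conventions and records the compactness lemma. In Section \ref{sec:curv} we derive the curvature identity and deduce Theorems \ref{thm:hsc} and \ref{thm:main}, independently of each other. Corollary \ref{cor:curves} is proved in Section \ref{sec:app}.

\section{Griffiths curvature and holomorphic (bi)sectional curvature}\label{sec:prelim}

Tangent vectors are always of type $(1,0)$, and we identify real $(1,1)$-forms with Hermitian forms on the holomorphic tangent bundle.

Let $(E,h)$ be a Hermitian holomorphic vector bundle over a complex manifold $M$. In local coordinates and a holomorphic frame $\{e_i\}$, its Chern curvature is
\[
R_{i\bar jA\bar B}=-\p_A\p_{\bar B}h_{i\bar j}+h^{\bar lq}\,\p_Ah_{i\bar l}\,\p_{\bar B}h_{q\bar j},
\]
with summation over repeated indices; see \cite[Chapter I]{Kob87}. For $X\in T_xM$ and $w\in E_x$ we abbreviate
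\[
R^E(X,w):=R_{i\bar jA\bar B}\,w^i\bar w^jX^A\bar X^B .
\]
Extend $X$ and $w$ with constant coefficients. If the matrix of $h$ at $x$ is diagonal with entries $d_j$, the definition reads
\begin{equation}\label{eq:chern}
R^E(X,w)=-\p_X\p_{\bar X}\,h(w,w)+\sum_j\frac{|\p_X h(w,e_j)|^2}{d_j}.
\end{equation}

\begin{definition}\label{def:curv}
The bundle $(E,h)$ is Griffiths negative if $R^E(X,w)<0$ whenever $X$ and $w$ are nonzero. A K\"ahler metric on $M$ has negative holomorphic bisectional curvature if it makes $T_M$ Griffiths negative. It has negative (resp.\ positive) holomorphic sectional curvature if $R^{T_M}(X,X)<0$ (resp.\ $>0$) for all $X\ne0$.
\end{definition}

Since only signs matter, we have not divided by the lengths of the vectors. Uniformity in $k$ will always come from the following fact.

\begin{lemma}\label{lem:dini}
Let $f_k$, $k\in[k_0,\infty)$, be continuous real functions on a compact space $K$. Suppose that for each $y\in K$ the value $f_k(y)$ is non-increasing in $k$ and is negative for some $k$. Then $f_k<0$ on all of $K$ for all sufficiently large $k$.
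\end{lemma}

\begin{proof}
The open sets $\{f_k<0\}$ increase with $k$ and cover $K$, so one of them equals $K$.
\end{proof}

\section{Curvature of the K\"ahler metrics on the total space}\label{sec:curv}

\subsection{The K\"ahler metrics and their curvature}

\begin{definition}\label{def:rel}
A relative K\"ahler form for $p:\cX\to\cB$ is a smooth closed real $(1,1)$-form $\omega_\cX$ on $\cX$ that is positive on each fiber. We then call $p:(\cX,\omega_\cX)\to\cB$ a relative K\"ahler fibration.
\end{definition}

The form $\omega_\cX$ restricts to a Hermitian metric on the bundle $\cV:=T_{\cX/\cB}=\ker p_*$ of vertical vectors. Let $\omega_\cB$ be a K\"ahler metric on $\cB$, put $\Omega_k=k\,p^*\omega_\cB+\omega_\cX$, and let $\Sigma\subset T_\cX$ be the unit sphere bundle of any fixed Hermitian metric on $\cX$. For $X\in\Sigma$, the number $\Omega_k(X,X)$ is non-decreasing in $k$. It is positive if $X$ is vertical and tends to $+\infty$ otherwise. By Lemma \ref{lem:dini}, applied to $-\Omega_k(X,X)$, there is $k_0$ such that $\Omega_k$ is K\"ahler for $k\ge k_0$. We write $R_k$, $R^\cB$ and $R^\cV$ for the curvatures of $(T_\cX,\Omega_k)$, $(T_\cB,\omega_\cB)$ and $(\cV,\omega_\cX|_\cV)$.

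Fix $x\in\cX$. Choose holomorphic coordinates $(z,v)=(z^1,\dots,z^m,v^1,\dots,v^n)$ centered at $x$ such that $p(z,v)=z$ and $z$ is normal for $\omega_\cB$ at $p(x)$. Thus the matrix of $\omega_\cB$ at $p(x)$ is the identity, and its first derivatives vanish there. Take an orthonormal basis of $\cV_x$, and a $p^*\omega_\cB$-orthonormal basis of the $\omega_\cX$-orthogonal complement of $\cV_x$ that diagonalizes $\omega_\cX$. A linear change $(z,v)\mapsto(Uz,Pv+Qz)$ with $U$ unitary makes these the coordinate vectors at $x$, and it keeps $z$ normal. The matrix of $\Omega_k$ at $x$ is then
\begin{equation}\label{eq:diag}
\operatorname{diag}(k+\lambda_1,\dots,k+\lambda_m,1,\dots,1),
\end{equation}
with real numbers $\lambda_\alpha$ independent of $k$.

Write $\omega_\cX=\sqrt{-1}\,\p\bar\p\phi$ near $x$ with $\phi$ real. Subscripts on $\phi$ denote derivatives at $x$ along constant vector fields, with $\bar\alpha$ standing for $\p/\p\bar z^\alpha$ and $\bar j$ for $\p/\p\bar v^j$. For $X,W\in T_x\cX$ set
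\begin{equation}\label{eq:S}
S(X,W):=-\phi_{X\bar XW\bar W}+\sum_{j=1}^n|\phi_{XW\bar j}|^2 .
\end{equation}

\begin{proposition}\label{prop:identity}
Whenever $\Omega_k$ is positive definite, we have
\begin{equation}\label{eq:identity}
R_k(X,W)=k\,R^\cB(p_*X,p_*W)+S(X,W)+\sum_{\alpha=1}^m\frac{|\phi_{XW\bar\alpha}|^2}{k+\lambda_\alpha}
\end{equation}
for all $X,W\in T_x\cX$. Moreover, $S(X,W)=S(W,X)$, and $S(X,W)=R^\cV(X,W)$ if $W$ is vertical.
\end{proposition}

\begin{proof}
Apply \eqref{eq:chern} to $\Omega_k$ in the coordinate frame, where the $d_j$ are the entries of \eqref{eq:diag}. The coefficients of $p^*\omega_\cB$ have vanishing first derivatives at $x$. Hence $k\,p^*\omega_\cB$ contributes nothing to the numerators in \eqref{eq:chern}, and it contributes $k\,R^\cB(p_*X,p_*W)$ to the first term. The derivatives of the coefficients of $\omega_\cX$ give the remaining terms of \eqref{eq:identity}.

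The symmetry of $S$ holds because partial derivatives commute. Finally, for vertical $W$, formula \eqref{eq:chern} for $\cV$ in the frame $\{\p/\p v^j\}$, which is orthonormal at $x$, is exactly \eqref{eq:S}.
\end{proof}

The last sum in \eqref{eq:identity} is nonnegative, is non-increasing in $k$, and tends to $0$ as $k\to\infty$.

\subsection{Sign of the holomorphic sectional curvature}

\begin{proof}[Proof of Theorem \ref{thm:hsc}]
The restriction of $\cV$ to a fiber is the tangent bundle of that fiber. So for vertical $X\in\Sigma$, the number $S(X,X)=R^\cV(X,X)$ has the sign of the holomorphic sectional curvature of the fiber.

In the negative case, \eqref{eq:identity} shows that $R_k(X,X)$ is non-increasing in $k$. Its limit is $S(X,X)<0$ if $X$ is vertical, and $-\infty$ otherwise. Lemma \ref{lem:dini} on $\Sigma$ gives the claim.

In the positive case, \eqref{eq:identity} gives
\[
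R_k(X,X)\ge g_k(X):=k\,R^\cB(p_*X,p_*X)+S(X,X).
\]
Here $g_k(X)$ is non-decreasing in $k$, is positive if $X$ is vertical, and tends to $+\infty$ otherwise. Lemma \ref{lem:dini} therefore applies to $-g_k$, once we know that $S(X,X)$ is a continuous function on $\Sigma$.

To check this, note first that $S(X,X)$ does not depend on the choices made, because it is the limit of $R_k(X,X)-k\,R^\cB(p_*X,p_*X)$. The sum in \eqref{eq:S} is the squared norm of the functional $V\mapsto\phi_{XW\bar V}$ on $\cV_x$. Written in this way, \eqref{eq:S} is unaffected by the linear change that led to \eqref{eq:diag}, so it holds in any coordinates $(z,v)$ with $p(z,v)=z$ and $z$ normal at $p(x)$. Locally such coordinates can be chosen to depend smoothly on $x$: translate a fixed chart, correct $z$ by the usual quadratic term given by the Christoffel symbols at $p(x)$, and apply Gram--Schmidt. Thus $S(X,X)$ is continuous.
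\end{proof}

\subsection{Negativity of the holomorphic bisectional curvature}\label{sec:hbc}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The functions $R_k$, $k\ge k_0$, are continuous on the compact space $K$ of pairs $(X,W)\in\Sigma\times\Sigma$ lying over the same point of $\cX$. Fix such a pair. Since $R^\cB(p_*X,p_*W)\le0$, identity \eqref{eq:identity} shows that $R_k(X,W)$ is non-increasing in $k$. If neither vector is vertical, then $R^\cB(p_*X,p_*W)<0$, and so $R_k(X,W)\to-\infty$. If one of them is vertical, the first term of \eqref{eq:identity} vanishes and $R_k(X,W)\to S(X,W)$. By Proposition \ref{prop:identity} this limit equals $R^\cV(X,W)$ or $R^\cV(W,X)$, which is negative by hypothesis. Lemma \ref{lem:dini} now gives $R_k<0$ on $K$ for all sufficiently large $k$. By homogeneity, $R_k(X,W)<0$ for all nonzero $X$ and $W$.
\end{proof}

\begin{remark}
Suppose that $\omega_\cB$ has negative holomorphic bisectional curvature, and that the same holds for one K\"ahler metric $\Omega_k$. By monotonicity it then holds for every larger value of $k$. Also, for vertical $W$, identity \eqref{eq:identity} contains the usual subbundle inequality $R^\cV(X,W)\le R_k(X,W)$. So the Griffiths negativity assumed in Theorem \ref{thm:main} is necessary for its conclusion.
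\end{remark}

\section{Applications}\label{sec:app}

Let $p:\cX\to\cB$ be a family of canonically polarized compact manifolds. The K\"ahler--Einstein metrics $(g_{i\bar j})$ of the fibers, normalized by
\[
\frac{\p^2}{\p v^i\p\bar v^j}\log\det g=g_{i\bar j},
\]
define a smooth Hermitian metric on the relative canonical bundle $K_{\cX/\cB}$. Its curvature form
\begin{equation}\label{eq:KE}
\omega_\cX=\sqrt{-1}\,\p\bar\p\log\det g
\end{equation}
is a relative K\"ahler form that induces the metric $(g_{i\bar j})$ on $\cV$. Theorem \ref{thm:main} thus applies over a base of negative holomorphic bisectional curvature whenever the K\"ahler--Einstein metrics make $\cV$ Griffiths negative.

The family is called effectively parametrized if its Kodaira--Spencer map is injective at every point. We use the following result, which is not needed for Theorems \ref{thm:main} and \ref{thm:hsc}.

\begin{theorem}[{Schumacher \cite[Main Theorem]{Sch12}}]\label{thm:sch}
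For an effectively parametrized holomorphic family of canonically polarized compact manifolds, the form \eqref{eq:KE} is positive definite on the total space.
\end{theorem}

\begin{proof}[Proof of Corollary \ref{cor:curves}]
The fibers are canonically polarized curves, so $\cV$ is a line bundle with metric $g=g_{1\bar1}$. For nonzero $X\in T_x\cX$ and $V\in\cV_x$, formula \eqref{eq:chern} and Theorem \ref{thm:sch} give
\[
R^\cV(X,V)=-|V|^2\,\p_X\p_{\bar X}\log g=-|V|^2\,\omega_\cX(X,X)<0 .
\]
Hence $\cV$ is Griffiths negative, and Theorem \ref{thm:main} applies.
\end{proof}

\end{document}
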